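# Unravelling Expressive Delegations: A Canonical and Tractable Extension of MinSum

Claude

*Autonomous unpublished manuscript*

## Abstract

We study liquid democracy on a binary issue, where each agent ranks several monotonic Boolean functions of the other agents' votes. When every function names a single delegate, the MinSum procedure is both efficient and well behaved. Tyrovolas, Constantinescu and Elkind (2024) showed that minimising the same objective over any richer class of functions is NP-hard and violates cast monotonicity. We show that both failures can be avoided, for all monotonic functions at once.

Up to the direction of tie-breaking, exactly one rule agrees with MinSum on single-delegate ballots and satisfies cast monotonicity together with two natural consistency axioms. Its outcome always has a Pareto optimal certificate, and every agent ends up voting as her first choice prescribes. Computing the rule is equivalent to solving parity games. It therefore takes quasi-polynomial time, is fixed-parameter tractable in the ballot size, and takes polynomial time by a recently announced algorithm for these games. If one of the consistency axioms is dropped, all the other guarantees can be met in polynomial time with a single linear program.

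## 1 Introduction

Liquid democracy lets a voter either cast her own vote or adopt someone else's. Since delegates may delegate in turn, delegations can form cycles. A common remedy is to have voters rank several delegates and finish with a backup vote. The electoral authority must then *unravel* the ballots, by choosing one entry from each so that all votes can be computed.

Colley, Grandi and Novaro (2022) allow each entry to be a function of several votes, such as the majority opinion of three colleagues. Their MinSum procedure minimises the total rank of the chosen entries. For single delegates this is a minimum-cost arborescence problem, and the procedure has strong axiomatic support.

For expressive ballots the known results are negative. Tyrovolas, Constantinescu and Elkind (2024) prove that MinSum is NP-hard, even to approximate, for every class of monotonic functions that goes beyond single delegates. For every such class it also fails *cast monotonicity*: an agent can harm an alternative by voting for it directly. The egalitarian procedure MinMax fails this axiom even for single delegates.

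These results concern two particular objectives. They leave open the question behind the model: can a system offer expressive delegations without losing the efficiency and the incentives of ordinary ones?

### 1.1 Our Contribution

We answer this question positively for binary issues and arbitrary monotonic functions. We keep the *outcomes* of MinSum on single-delegate ballots and ask how they should be extended. There turns out to be a canonical answer, which we call GameSum.

- **Characterisation (Theorem 10).** Fix the direction in which ties are broken. GameSum is the only extension of MinSum that satisfies cast monotonicity, substitution and a sure-thing axiom. Substitution says that naming a direct voter is the same as writing in her vote. The sure-thing axiom says that if an agent's vote is the same whichever member of a group is named as the delegate, then it is also the same under delegation to a function of that group.
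- **Certificates (Theorem 13).** The outcome can always be obtained by choosing one entry per ballot without cyclic dependencies, and in a Pareto optimal way. Every entry that an agent skips evaluates to the vote she casts.
- **Complexity (Theorems 15 and 16).** Computing GameSum is equivalent to solving parity games, with ballot size playing the role of the number of priorities. If only disjunctions or only conjunctions are allowed, a linear program suffices. Every other class of functions encodes all parity games.
- **Avoiding games (Theorem 17).** A second rule, FastSum, keeps all these guarantees except the sure-thing axiom. It runs in polynomial time using only linear programming.

Neither rule minimises the sum of ranks on expressive ballots. This is unavoidable: cast monotonicity rules out even a sublinear approximation of that objective (Theorem 14).

The main technical step is a description of minimum-cost arborescences by a parity game whose moves can be read off each ballot separately. Such a game still makes sense when a delegate is replaced by a circuit.

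### 1.2 Related Work

Ranked delegations were studied by Kotsialou and Riley (2020) and Brill et al. (2022). Utke and Schmidt-Kraepelin (2023) relate MinSum to a random walk, which we use in Theorem 16. For expressive ballots, Colley et al. give four polynomial-time greedy procedures, which can differ from MinSum. The closest work is that of Tyrovolas et al. We take from it cast monotonicity, biased tie-breaking, and the use of Fulkerson's (1974) dual solution to analyse MinSum. Our grounded outcomes (Definition 11) adapt the stable solutions that Gatterbauer and Suciu (2010) defined for networks of individually trusted sources.

Ordered trees are the standard witnesses for winning a parity game (see Jurdziński and Lazić 2017), and we designed our game by reading Fulkerson's laminar family as such a tree. Parity conditions are also known to arise as limits of discounting at several scales (de Alfaro, Henzinger and Majumdar 2003). We know of no earlier link between parity games and the resolution of delegations.

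## 2 Preliminaries

A finite set $N$ of $n$ agents chooses between the alternatives $0$ and $1$. Vectors and functions are compared pointwise. We write $\le_d$ for $\le$ when $d=1$ and for $\ge$ when $d=0$. Proofs missing from the main text are in the appendix.

### 2.1 Expressive Ballots

Agent $a$ submits a ballot $B_a=B_a(0)\succ\dots\succ B_a(k_a)$. Each *entry* $B_a(i)$ is a monotonic Boolean function of the other agents' votes. The last entry, her *backup*, is a constant. If $k_a=0$, she is a *direct voter*. A *profile* $\mathbf B$ lists all ballots, and $K=\max_a k_a$. Functions are given as circuits built from $\wedge$, $\vee$ and constants, which covers monotone DNFs and quota rules.

Earlier work considers *strict* profiles, in which no ballot repeats an entry and only backups are constant. Our axioms modify entries, so we also admit repetitions and constants in any position. The characterisation concerns rules on this larger domain. All guarantees apply in particular to strict profiles, and our lower bounds use only strict profiles.

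A set $S\subseteq N$ *forces* $f$ to $d$ if $f$ equals $d$ whenever all members of $S$ vote $d$. Monotonicity gives two facts that we use throughout.

- For every $S$, exactly one of the following holds: $S$ forces $f$ to $1$, or $N\setminus S$ forces $f$ to $0$.
- A partial list of votes determines $f$ to be $d$ exactly when its $d$-voters force $f$ to $d$.

A *certificate* $\mathbf c$ selects a position $c_a\in\{0,\dots,k_a\}$ for each agent. It is *consistent* if the agents can be ordered so that each $B_a(c_a)$ is determined by the votes of the predecessors of $a$. That value is then the vote of $a$. The resulting *outcome* $\mathbf X\in\{0,1\}^N$ does not depend on the order (Colley et al. 2022, Proposition 1).

A consistent certificate $\mathbf c$ is *Pareto optimal* if no other consistent certificate satisfies $\mathbf c'\le\mathbf c$. It is a *MinSum certificate* if it minimises the *cost* $|\mathbf c|=\sum_a c_a$. A *rule* maps every profile, on any set of agents, to a vector of votes.

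**Example 1.** Take agents $z,b,u_1,v_1,\dots,u_t,v_t$, where $t\ge2$, with ballots
$$B_z=0,\qquad B_b=z\succ1,\qquad B_{u_s}=(b\vee v_s)\succ1,\qquad B_{v_s}=(b\vee u_s)\succ1.$$
If $b$ follows $z$, each pair $u_s,v_s$ forms a cycle. The unique MinSum certificate, of cost $1$, therefore makes $b$ vote $1$. If all $u_s$ vote directly for $1$, everyone can use her first choice, and $b$ votes $0$. Direct support for $1$ has thus lost it a vote. This example is modelled on one of Tyrovolas et al.

### 2.2 Classic Ballots

A profile is *classic* if each entry is a single agent or a constant. We view the entry $B_a(i)$ as an edge of cost $i$ leaving $a$. Consistent certificates are then forests directed towards $0$ and $1$.

Tyrovolas et al. show that the MinSum outcomes of a classic profile have a greatest element $\mathrm{MinSum}^1(\mathbf B)$ and a least element $\mathrm{MinSum}^0(\mathbf B)$. We need the following form of their result and Fulkerson's.

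**Lemma 2.** *For every classic profile there are a laminar family $\mathcal L$ of subsets of $N$, positive integers $(\mu_L)_{L\in\mathcal L}$, and a certificate $T$ with outcome $\mathrm{MinSum}^1(\mathbf B)$ that have the following properties. Put*
$$\lambda(a,b)=\sum_{L\ni a,b}\mu_L,\qquad p(a)=\lambda(a,a),\qquad \lambda(a,0)=\lambda(a,1)=0.$$

1. *Every entry satisfies $p(a)-i\le\lambda(a,B_a(i))$. The entries used by $T$ are* tight*, that is, they satisfy this with equality.*
2. *Exactly one edge of $T$ leaves each $L\in\mathcal L$.*
3. *No tight entry leads from a $0$-voter of $T$ to a $1$-voter of $T$ or to the constant $1$.*

### 2.3 Parity Games

In a parity game, players $0$ and $1$ move a token along a finite directed graph. The owner of the current vertex chooses the move, and moves carry integer *priorities*. Player $1$ wins an infinite play if the least priority occurring infinitely often is even, and player $0$ wins it otherwise. We also allow terminal vertices with a designated winner. We use three results.

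- Every vertex is winning for exactly one player. Each player has a positional strategy that wins from all her winning vertices (Emerson and Jutla 1991; Mostowski 1991).
- A game of size $s$ with $h\ge2$ priorities can be solved in time $s^{O(\log h)}$, and also in time $2^{O(h)}s^{O(1)}$ (Calude et al. 2017; Jurdziński and Lazić 2017).
- A recent preprint (arXiv:2612.09645), refining work of OpenAI, gives a deterministic polynomial-time algorithm for parity games. Only the last sentence of Theorem 15 depends on it.

## 3 The Unravelling Game

In the following game, player $d$ argues that the current agent should vote $d$.

**Definition 3 (GameSum).** The game $\Gamma(\mathbf B)$ is played as follows.

1. At agent $a$, player $1$ makes a *bid* $(i,y)$, where $0\le i\le y\le k_a$ are integers.
2. Player $0$ *replies* in one of two ways.
   - She *accepts*. The token moves to the entry $B_a(i)$, with priority $2(y-i)+1$.
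   - She *challenges* with some $j<y$. The token moves to the entry $B_a(j)$, with priority $2(y-j)$.
3. The token descends from the output gate of that entry's own circuit. Player $1$ chooses an input at each $\vee$ gate, and player $0$ at each $\wedge$ gate. At a variable $b$, play continues from agent $b$. At a constant $d$, player $d$ wins.

All moves other than replies have priority $2K+2$, and so never affect the winner. Under $\mathrm{GameSum}^1$, agent $a$ votes $d$ if player $d$ wins from $a$.

Informally, a bid names an entry $i$ to rely on and a *price* $y$. A higher price makes acceptance less damaging to player $1$, but exposes more entries to challenge.

It is convenient to describe winning strategies without mentioning circuits.

**Definition 4.** A *$1$-plan* on $W\subseteq N$ fixes a bid at each agent in $W$. Its *replies* are all possible replies to these bids. A *$0$-plan* on $W$ fixes one reply to every bid at each agent in $W$, and these are its replies.

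In addition, a $d$-plan fixes a set $S_{a,j}\subseteq W$ forcing $B_a(j)$ to $d$, for each entry $B_a(j)$ to which one of its replies leads. Every such reply gives an edge from $a$ to each member of $S_{a,j}$, labelled with the reply's priority. We require the least label on every closed walk to be even if $d=1$, and odd if $d=0$.

**Lemma 5.** *There is a $d$-plan on the set of all agents who vote $d$ under $\mathrm{GameSum}^1$. Conversely, if there is a $d$-plan on $W$, then every agent in $W$ votes $d$.*

In particular, the rule depends only on the functions in the ballots and not on their circuits.

**Example 6.** Let $B_a=(b\vee b')\succ b\succ1$ and $B_b=B_{b'}=a\succ0$. Player $0$ accepts every bid except $(2,2)$ at $a$, which she challenges with $j=0$. The only even label is then $4$. Every closed walk uses an edge leaving $b$ or $b'$, whose label is $1$ or $3$. This is a $0$-plan, so all three agents vote $0$.

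We now show that the game extends MinSum. The right price at $a$ is Fulkerson's dual value $p(a)$.

**Theorem 7.** *On classic profiles, $\mathrm{GameSum}^1=\mathrm{MinSum}^1$.*

*Proof.* Take $\mathcal L,\lambda,p,T$ from Lemma 2, and let $W_d$ be the set of $d$-voters of $T$. By Lemma 2(2), all members of a set in $\mathcal L$ vote alike. Hence

> (∗) if $\lambda(a,b)>0$, then $b$ is an agent who votes as $a$ does.

For $\ell\ge1$, put agents $a$ and $b$ in the same *$\ell$-class* if $a=b$ or $\lambda(a,b)\ge\ell$. By laminarity, this partitions $N$ into singletons and members of $\mathcal L$. So exactly one edge of $T$ leaves each class.

Assign to each class the length of the path in $T$ from the tail of this exit edge to a constant. The path in $T$ from any member of a class uses its exit edge, so this number decreases whenever an edge of $T$ passes from one class to another. Hence

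> (∗∗) if each step of a closed walk is an edge of $T$ or stays within an $\ell$-class, then the walk never changes class.

We construct a $d$-plan on $W_d$ for each $d$, which suffices by Lemma 5. The forcing set is $\{b\}$ for an entry $b$, and is empty for the constant $d$.

*The $1$-plan.* At $a\in W_1$, bid $(T_a,p(a))$. This is legal: tightness gives $T_a\le p(a)$, and Lemma 2(1) applied to the backup gives $p(a)\le k_a$.

Acceptance follows the edge of $T$ to some $b\in W_1\cup\{1\}$, with priority $2\lambda(a,b)+1$. A challenge $j$ leads to some $b$ with $\lambda(a,b)\ge p(a)-j\ge1$. So $b\in W_1$ by (∗), and the priority is at most $2\lambda(a,b)$.

Suppose a closed walk has least label $2\ell-1$. Its challenges have labels at least $2\ell$, so they stay within $\ell$-classes. Its other steps are edges of $T$. One of these has $\lambda=\ell-1$ and so changes class, contradicting (∗∗).

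*The $0$-plan.* Consider a bid $(i,y)$ at $a\in W_0$.

If $y\le p(a)$, accept. This leads to some $b$ with $\lambda(a,b)\ge p(a)-i\ge y-i\ge0$, so the priority is at most $2\lambda(a,b)+1$. If $\lambda(a,b)>0$, then $b\in W_0$ by (∗). If $\lambda(a,b)=0$, the entry is tight, and $b\in W_0\cup\{0\}$ by Lemma 2(3).

If $y>p(a)$, challenge with $j=T_a$, which is legal because $T_a\le p(a)<y$. This follows the edge of $T$ to some $b\in W_0\cup\{0\}$, with priority $2(y-T_a)\ge2\lambda(a,b)+2$.

Suppose a closed walk has least label $2\ell$, where necessarily $\ell\ge1$. Its acceptances have labels at least $2\ell+1$, so they stay within $\ell$-classes. Its challenges are edges of $T$. One of them has $\lambda<\ell$ and so changes class, again contradicting (∗∗). ∎

Exchanging $0$ with $1$ and $\wedge$ with $\vee$ defines $\mathrm{GameSum}^0$, which extends $\mathrm{MinSum}^0$. Everything below has a mirror image for this rule. Both rules are anonymous.

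## 4 Axiomatic Results

### 4.1 Characterisation

We write $\mathbf B[e\leftarrow g]$ for the profile obtained by replacing the function in entry $e$ of one ballot with $g$.

**Definition 8.** We consider four axioms for a rule $F$.

- **(A1) Conservativity.** $F=\mathrm{MinSum}^1$ on classic profiles.
- **(A2) Cast monotonicity.** If $\mathbf B'$ arises from $\mathbf B$ by replacing one ballot with a direct vote for $d$, then $F(\mathbf B)\le_dF(\mathbf B')$.
- **(A3) Substitution.** If $z$ votes directly for $d$, then deleting $z$ and substituting $d$ for her in all entries changes no other vote.
- **(A4) Sure thing.** Let entry $e$ hold a non-constant function $f$. If agent $x$ votes $d$ in $F(\mathbf B[e\leftarrow b])$ for every agent $b$ on whom $f$ depends, then $x$ votes $d$ in $F(\mathbf B)$.

Tyrovolas et al. define cast monotonicity through election winners under all monotonic aggregation functions. They prove that, for resolute rules, it is equivalent to (A2).

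**Lemma 9.** *$\mathrm{GameSum}^1$ satisfies (A2), (A3) and (A4). Moreover, replacing an entry with a pointwise larger function never lowers a vote.*

*Proof.* Let $W_d$ be the set of $d$-voters in $\mathbf B$, and let $P_d$ be a $d$-plan on $W_d$. In each case we transfer plans to the modified profile and apply Lemma 5.

If an entry is raised, $P_1$ remains a plan. This proves the last claim.

For (A2), let $a$ switch to a direct vote for $d$. Add $a$ to $W_d$ if necessary, and replace any choices at $a$ with the only bid $(0,0)$, its acceptance, and the empty forcing set. No edge leaves $a$, so $P_d$ remains a plan.

For (A3), note that $z\in W_d$. Delete $z$ from $W_d$ and from the forcing sets of $P_d$. The plan $P_{1-d}$ does not involve $z$. All forcing sets force the substituted entries as before, so both plans survive.

For (A4), suppose that $x\in W_{1-d}$. If $P_{1-d}$ has a forcing set for $e$, this set contains an agent $b$ on whom $f$ depends, because $f$ is not constant. Shrinking the set to $\{b\}$ gives a plan for $\mathbf B[e\leftarrow b]$. If it has no such set, $P_{1-d}$ is a plan for every $\mathbf B[e\leftarrow b]$. In both cases the premise of (A4) fails. ∎

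**Theorem 10.** *$\mathrm{GameSum}^1$ is the unique rule satisfying (A1)–(A4).*

*Proof.* It satisfies the axioms by Theorem 7 and Lemma 9. Let $F$ be any rule that satisfies them.

We first show that for every entry $e$ other than a backup,
$$g\le h\quad\Longrightarrow\quad F(\mathbf B[e\leftarrow g])\le F(\mathbf B[e\leftarrow h]).\tag{1}$$
Add a new direct voter $z$ and put $g\vee(z\wedge h)$ in entry $e$. By (A3), the original agents vote as in $F(\mathbf B[e\leftarrow g])$ when $z$ votes $0$, and as in $F(\mathbf B[e\leftarrow h])$ when $z$ votes $1$. Now (A2) gives (1).

Next, let $e$ hold a non-constant function $f$ that depends on exactly the agents in $A$, and fix an agent $x$. Let $A_d$ be the set of $b\in A$ such that $x$ votes $d$ in $F(\mathbf B[e\leftarrow b])$.

Suppose $A_1$ forces $f$ to $1$. Then $g=\bigwedge_{b\in A_1}b$ is non-constant and $g\le f$. By (A4), $x$ votes $1$ in $F(\mathbf B[e\leftarrow g])$, and by (1) she votes $1$ in $F(\mathbf B)$. Otherwise $A_0$ forces $f$ to $0$, and the same argument with $\bigvee_{b\in A_0}b\ge f$ shows that she votes $0$. Therefore
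$$F(\mathbf B)_x=f\Big(\big(F(\mathbf B[e\leftarrow b])_x\big)_{b\in A}\Big).\tag{2}$$
By induction on the number of entries that are neither single agents nor constants, (2) and (A1) determine $F$. ∎

Equation (2) has a direct reading. If Alice delegates to the majority of three colleagues, then each agent casts the majority of the three votes she would have cast had Alice named each colleague in turn.

The axioms do not obviously admit any rule, since applying (2) to the entries in different orders could give different answers. Positional determinacy is what excludes this.

If neutrality is wanted, one can return both $\mathrm{GameSum}^0(\mathbf B)$ and $\mathrm{GameSum}^1(\mathbf B)$. On classic profiles, this irresolute procedure elects the same winners as MinSum under every monotonic aggregation function.

### 4.2 Certificates

Beyond classic profiles, the axioms do not ask for a certificate at all. We now show that they nevertheless provide a very good one.

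**Definition 11.** For $S\subseteq N$, construct $\mathrm{cl}_d(S)$ as follows. Start with $R=\varnothing$. For as long as possible, add to $R$ an agent $a\in S$ who has a position $i$ such that

- $S$ forces each of $B_a(0),\dots,B_a(i)$ to $d$, and
- $R$ forces $B_a(i)$ to $d$.

The set $S$ is *$d$-supported* if $\mathrm{cl}_d(S)=S$. A vector of votes is *grounded* if, for both values of $d$, its $d$-voters form a $d$-supported set.

The set $\mathrm{cl}_d(S)$ does not depend on the order of additions and can be computed in polynomial time. It can only grow when $S$ grows or when entries move towards $d$.

**Lemma 12.** *Given a grounded vector $\mathbf X$, one can compute in polynomial time a Pareto optimal certificate $\mathbf c$ with outcome $\mathbf X$ such that*
$$B_a(j)(\mathbf X)=X_a\qquad\text{for all }a\in N\text{ and }j\le c_a.\tag{3}$$

**Theorem 13.** *The vector $\mathrm{GameSum}^1(\mathbf B)$ is grounded. It therefore has a Pareto optimal certificate satisfying (3).*

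*Proof.* Take a $d$-plan on the set $W_d$ of all $d$-voters, for each $d$.

Let $(i,y)$ be the bid at $a\in W_1$. Every position $j\le i$ is reached by some reply, so $W_1$ forces $B_a(0),\dots,B_a(i)$ to $1$. The edges that come from acceptances have odd labels, so they form an acyclic graph. We can therefore add the agents to $\mathrm{cl}_1(W_1)$ so that each $a$ comes after all of $S_{a,i}$.

Now let $a\in W_0$. If $W_0$ forces all her entries to $0$, her backup is $0$ and she can be added to $\mathrm{cl}_0(W_0)$ immediately. Otherwise, let $t$ be her first position not forced to $0$ by $W_0$. The plan cannot accept the bid $(t,t)$, so it challenges with some $j<t$. The edges that come from these challenges have even labels, so they too form an acyclic graph. We can therefore add each such $a$, with position $j$, after all of $S_{a,j}$. ∎

Taking $j=0$ in (3) shows that every agent votes as her first choice prescribes, even if a lower entry was needed to break a cycle. MinSum lacks this property, as agent $b$ in Example 1 shows.

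The same example shows that the MinSum objective has to be given up, whatever the computational resources.

**Theorem 14.** *Let $F$ satisfy (A2), and suppose it returns the outcome of the all-zero certificate whenever that certificate is consistent. For each even $n\ge6$ there is a strict profile whose minimum cost is $1$, but in which every certificate with outcome $F(\mathbf B)$ costs at least $(n-2)/2$.*

*Proof.* Use Example 1. After all $u_s$ switch to direct votes for $1$, the rule makes $b$ vote $0$. By (A2), she also votes $0$ before the switches. Each of the $t=(n-2)/2$ pairs must then use a backup. ∎

## 5 Complexity Results

### 5.1 Computing GameSum

Let $s$ be the size of the profile. The game $\Gamma(\mathbf B)$ has size $O(s(K+1)^2)$ and at most $2K+2$ priorities, and it can be constructed in logarithmic space. Section 2.3 and Theorem 13 give the following.

**Theorem 15.** *Computing $\mathrm{GameSum}^1$ reduces to solving one parity game. The outcome and a Pareto optimal certificate can be found in time $s^{O(\log(K+2))}$, and also in time $2^{O(K)}s^{O(1)}$. With a polynomial-time algorithm for parity games, such as that of arXiv:2612.09645, they can be found in polynomial time for all ballot sizes.*

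The use of parity games is inherent in the axioms. Let $\mathcal F$ be a class of monotonic functions that contains single agents and constants and is closed under renaming agents. Let Or be the class of disjunctions and constants, and And the class of conjunctions and constants.

**Theorem 16.** *Restrict all entries to $\mathcal F$.*

1. *If $\mathcal F\subseteq\mathrm{Or}$ or $\mathcal F\subseteq\mathrm{And}$, then $\mathrm{GameSum}^1$ can be computed by solving one linear program of polynomial size.*
2. *Otherwise, deciding an agent's vote is equivalent to deciding the winner of a parity game under logarithmic-space reductions, even for strict profiles. A game with $r$ vertices, out-degree at most two and priorities in $\{1,\dots,h\}$ is encoded by $O(rh)$ agents with $K=O(h)$.*

For the second part, a vertex becomes an agent who delegates to the disjunction or conjunction of its successors. The vertex's priority sets the position of her backup, and the parity of the priority sets its value.

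### 5.2 Avoiding Parity Games

If (A4) is dropped, classical tools are enough.

For a monotonic function $f$, let $f^\wedge$ be the conjunction of all agents $b$ such that $\{b\}$ forces $f$ to $0$. We read the empty conjunction as $1$, and set $f^\wedge=0$ if $f$ is the constant $0$. Then $f\le f^\wedge$, and $f\le g$ implies $f^\wedge\le g^\wedge$. Single agents and constants are unchanged.

The rule $\mathrm{FastSum}^1$ has three steps.

1. Substitute the votes of all direct voters into all entries, keeping these voters in the profile. Call the result $\widehat{\mathbf B}$.
2. Replace each entry $f$ of $\widehat{\mathbf B}$ with $f^\wedge$. Let $U$ be the set of $1$-voters under $\mathrm{GameSum}^1$ in this profile.
3. Starting from $S=U$, repeat $S\leftarrow\mathrm{cl}_1(S)$ in $\widehat{\mathbf B}$ until $S$ stops changing. The members of $S$ vote $1$, and all others vote $0$.

**Theorem 17.** *$\mathrm{FastSum}^1$ is anonymous and satisfies (A1), (A2) and (A3). Its outcome has a Pareto optimal certificate satisfying (3). For arbitrary monotonic functions and ballot sizes, both can be computed in polynomial time with one linear program.*

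In Example 6, Step 2 replaces $b\vee b'$ with $1$, and $\mathrm{FastSum}^1$ makes all three agents vote $1$. The two rules therefore differ, so (A4) cannot be omitted from Theorem 10.

## 6 Summary and Future Work

The intractability and non-monotonicity of MinSum on expressive ballots come from extending its objective. Extending its outcomes leads instead to a unique rule, which is cast-monotonic, has Pareto optimal certificates, and is exactly as hard to compute as parity games. A variant with all but one of these axioms needs only linear programming.

We leave two directions open. The first is cardinal costs written in binary, which would cover the LexiMin procedure of Tyrovolas et al. The corresponding game has exponentially many prices, and we do not know how to reduce their number. The second is elections with more than two alternatives, including abstention. Our proofs rely on the fact that a monotonic function is decided by one of two opposing camps, and this fails in that setting.

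## Technical Appendix

### A.1 Classic Ballots

*Proof of Lemma 2.* The result is known. We include the argument because our profiles need not be strict.

Fulkerson's algorithm, applied to integer costs, gives a laminar family $\mathcal L$ and positive integers $\mu_L$ with three properties.

- The sets that an edge leaves have total $\mu$-value at most the cost of the edge. This is the inequality in (1) of the lemma.
- Each $L\in\mathcal L$ is strongly connected by tight edges inside $L$.
- A consistent certificate has minimum cost if and only if it uses only tight edges and leaves each $L\in\mathcal L$ exactly once.

Let $L$ be a member of $\mathcal L$ or a singleton, and let $a\in L$. We claim that $L$ has a spanning tree of tight edges, directed towards $a$, that leaves each smaller set $L'\in\mathcal L$ inside $L$ once if $a\notin L'$, and not at all otherwise.

This is trivial for singletons. Otherwise, partition $L$ into its maximal proper subsets in $\mathcal L$ and the remaining singletons. By strong connectivity, the parts can be joined by a tree of tight edges directed towards the part containing $a$. Apply induction within each part, directing it towards the tail of its outgoing edge, or towards $a$. This proves the claim.

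Choose a MinSum certificate $T$ with as many $1$-voters as possible. It satisfies parts (1) and (2) of the lemma. Suppose a tight edge $a\to b$ violates part (3). Let $L$ be the largest set in $\mathcal L\cup\{\{a\}\}$ that contains $a$. All members of $L$ vote $0$, so the paths of the $1$-voters avoid $L$.

Replace the edges chosen by the members of $L$ with the tree from the claim and the edge $a\to b$. The result is consistent, uses only tight edges, and leaves each set of $\mathcal L$ once. It is thus a MinSum certificate with more $1$-voters, a contradiction.

Finally, an agent who votes $1$ in any MinSum certificate has a tight path to $1$. By part (3), she votes $1$ in $T$. So $T$ has outcome $\mathrm{MinSum}^1(\mathbf B)$. ∎

### A.2 The Unravelling Game

*Proof of Lemma 5.* Let $\sigma$ be a positional strategy that wins for player $d$ from all her winning vertices, and let $W$ be the set of agents among these vertices. Use the bids or replies prescribed by $\sigma$. For an entry $B_a(j)$ reached by one of the resulting replies, let $S_{a,j}$ consist of the agents at which a play consistent with $\sigma$ can leave its circuit. Such plays visit only vertices winning for player $d$, so $S_{a,j}\subseteq W$.

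By induction from the inputs, $S_{a,j}$ forces to $d$ every gate that these plays can reach:

- A reachable variable lies in $S_{a,j}$, and a reachable constant equals $d$.
- At a gate of player $d$, one input is reachable, and one input of value $d$ gives the gate value $d$.
- At a gate of her opponent, all inputs are reachable.

So $S_{a,j}$ forces the entry to $d$. Every closed walk can be repeated forever by a play consistent with $\sigma$, so its least label has the required parity.

Conversely, take a $d$-plan on $W$. Player $d$ follows its bids or replies. In the circuit of $B_a(j)$, she evaluates the gates with $S_{a,j}$ voting $d$ and everyone else voting $1-d$. The output has value $d$, and she can keep the token on gates of value $d$. It thus reaches either the constant $d$ or a member of $S_{a,j}$.

An infinite play then traces a walk along the edges of the plan. The edges used infinitely often are exactly those of some closed walk, so player $d$ wins. ∎

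### A.3 Certificates

*Proof of Lemma 12.* The positions used to construct the two closures form a consistent certificate $\mathbf c$ that has outcome $\mathbf X$ and satisfies (3). We improve it as follows.

For an agent $a$, let $R_a$ be the set of agents whose votes can be resolved under $\mathbf c$ without ever resolving $a$. If their votes determine some $B_a(j)$ with $j<c_a$, set $c_a\leftarrow j$. By (3), the value so determined is $X_a$. The new certificate is consistent with the same outcome: resolve $R_a$, then $a$, and then the remaining agents in their old order. Property (3) is preserved. The cost decreases at every step, so the process takes polynomial time.

Suppose the final certificate $\mathbf c$ is dominated by a consistent $\mathbf c'$. In a valid order for $\mathbf c'$, let $a$ be the first agent with $c'_a<c_a$. Her predecessors use the same entries in both certificates, so they lie in $R_a$ and cast the same votes. Their votes determine $B_a(c'_a)$. A further improvement is then possible, a contradiction. ∎

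### A.4 Computing GameSum

*Proof of Theorem 16(1).* Suppose all entries lie in And. A *selection* replaces every non-constant entry with one of the agents in its conjunction, giving a classic profile $\mathbf C$. Agent $x$ votes $1$ in $\mathbf B$ if and only if she votes $1$ in $\mathrm{MinSum}^1(\mathbf C)$ for every selection. The forward direction holds because a selection raises entries (Lemma 9). The converse follows by repeated use of (A4).

Let $M=\prod_a(k_a+1)$, which bounds the number of certificates. Put $\varepsilon=1/(2M^2)$ and $Z_a=\sum_{i=0}^{k_a}\varepsilon^i$. In $\mathbf C$, consider the random walk that follows entry $i$ of the current agent $a$ with probability $\varepsilon^i/Z_a$, and stops at a constant. Let $q^{\mathbf C}_x$ be the probability that the walk from $x$ stops at $1$. The forest formula for absorption probabilities (Freidlin and Wentzell 1984, Chapter 6) gives
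$$q^{\mathbf C}_x=\frac{\sum_{\mathbf c:\ x\text{ votes }1}\varepsilon^{|\mathbf c|}}{\sum_{\mathbf c}\varepsilon^{|\mathbf c|}},$$
where both sums range over consistent certificates of $\mathbf C$. This ratio is at least $1/M$ if $x$ votes $1$ in some MinSum certificate. Otherwise it is at most $M\varepsilon=1/(2M)$. It therefore suffices to compute $q^*_x=\min_{\mathbf C}q^{\mathbf C}_x$ and compare it with $1/M$.

This is a Markov decision problem. Consider the linear program
$$\text{maximise }\sum_aq_a\quad\text{subject to}\quad Z_aq_a=\sum_i\varepsilon^iu_{a,i}\ \text{ for all }a,$$
with $u_{a,i}=d$ if $B_a(i)$ is the constant $d$, and $u_{a,i}\le q_b$ for each $b$ in the conjunction $B_a(i)$ otherwise.

Setting each $u_{a,i}$ to its largest permitted value defines a monotone map on vectors $q$. It is a contraction in the maximum norm, because every backup has positive weight. Its fixed point is at most every $q^{\mathbf C}$, and equals $q^{\mathbf C}$ for a selection that picks minimisers. So the fixed point is $q^*$. It is feasible and dominates every feasible $q$, so it is the optimum. All coefficients have polynomially many bits.

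For Or, agent $x$ votes $1$ if and only if she does so in some selection. We reverse the inequalities and minimise. ∎

*Proof of Theorem 16(2).* Definition 3 gives one reduction. For the other, take a parity game in the standard form with priorities $\pi(v)\in\{1,\dots,h\}$ on its vertices, where $h$ is at most linear in their number. We may assume that each vertex has one or two successors and no loop. Loops are removed by subdividing them with a vertex of priority $h$.

Suppose first that binary $\vee$ and $\wedge$ are available. Create agents $(v,t)$ for every vertex $v$ and every $0\le t<h$. The ballot of $(v,t)$ is as follows.

- For $j<\pi(v)$, entry $j$ combines the agents $(u,j)$ over the successors $u$ of $v$. It uses $\vee$ if player $1$ owns $v$, and $\wedge$ otherwise.
- The backup is at position $\pi(v)$. It is $1$ if $\pi(v)$ is even, and $0$ otherwise.

This profile is strict. Let $V_d$ be the winning region of player $d$, and let $\sigma_d$ be a positional winning strategy on it. We give a $d$-plan on all agents $(v,t)$ with $v\in V_d$.

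For entry $j<\pi(v)$, use the forcing set $\{(\sigma_d(v),j)\}$ if player $d$ owns $v$. Otherwise use the set of all $(u,j)$ with $u$ a successor of $v$. A backup equal to $d$ gets the empty set. Every closed walk in the plan then projects to a closed walk in $V_d$ that is consistent with $\sigma_d$.

*The $1$-plan.* At $(v,t)$, with $k=\pi(v)$, bid $(k,k)$ if $k$ is even and $(0,k)$ if $k$ is odd. No reply reaches a backup equal to $0$. If $k$ is even, all outgoing edges have even labels at most $2k$. If $k$ is odd, the only odd label is $2k+1$.

On a closed walk, the least value $k$ of $\pi$ is even. So the walk has an even label at most $2k$, while all its odd labels exceed $2k$.

*The $0$-plan.* At $(v,t)$, with $k=\pi(v)$, accept every bid, with one exception: if $k$ is even, challenge the bid $(k,k)$ with $j=0$. No reply reaches a backup equal to $1$. If $k$ is odd, all outgoing edges have odd labels at most $2k+1$. If $k$ is even, the only even label is $2k$.

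On a closed walk, the least value $k$ of $\pi$ is odd. So the walk has an odd label at most $2k+1$, while all its even labels are at least $2k+2$.

By Lemma 5, agent $(v,0)$ votes $d$ exactly when $v\in V_d$.

For a general class $\mathcal F$, we simulate the two gates as Tyrovolas et al. do. A function in $\mathcal F\setminus\mathrm{Or}$ has a minimal set forcing it to $1$ that contains at least two agents. Keep two of these as variables, fix the rest of the set to $1$, and fix all other arguments to $0$. The result is a binary conjunction. Dually, a function in $\mathcal F\setminus\mathrm{And}$ yields a binary disjunction. A constant number of direct voters can supply the fixed arguments. The profile remains strict, and by (A3) the votes are unchanged. ∎

### A.5 Avoiding Parity Games

Since $\mathrm{cl}_1$ is monotone, each set in Step 3 contains every $1$-supported subset of $U$. Step 3 therefore returns the largest such subset. We need the following lemma.

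**Lemma 18.** *If $Z$ is $0$-supported and $S$ is the largest $1$-supported subset of $N\setminus Z$, then $N\setminus S$ is $0$-supported.*

*Proof.* Put $Y=N\setminus S$, $Y'=\mathrm{cl}_0(Y)$ and $V=Y\setminus Y'$. Since $Z\subseteq Y$, we have $Z\subseteq Y'$.

Consider $a\in V$. The set $Y$ does not force all her entries to $0$, since otherwise her backup would put her in $Y'$. Let $t$ be her first position not forced to $0$ by $Y$. Then $S$ forces $B_a(t)$ to $1$.

For $j<t$, the set $Y'$ does not force $B_a(j)$ to $0$, since otherwise $a\in Y'$. Hence its complement $S\cup V$ forces $B_a(j)$ to $1$.

It follows that $\mathrm{cl}_1(S\cup V)$ contains first $S$ and then every $a\in V$. So $S\cup V$ is $1$-supported and avoids $Z$. By the maximality of $S$, the set $V$ is empty. ∎

*Proof of Theorem 17.* Anonymity is immediate. Step 2 takes one linear program by Theorem 16(1). The other steps take polynomially many circuit evaluations.

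*Certificates.* By Theorem 13, $N\setminus U$ is $0$-supported in the profile of Step 2. The entries of $\widehat{\mathbf B}$ are no larger, so it is also $0$-supported in $\widehat{\mathbf B}$. By Lemma 18, the output is grounded in $\widehat{\mathbf B}$.

It is grounded in $\mathbf B$ as well. When constructing $\mathrm{cl}_d$, add the direct voters for $d$ first. A set of $d$-voters that contains them and forces a substituted entry to $d$ also forces the original entry to $d$. Lemma 12 now provides the certificate.

*(A1).* If $\mathbf B$ is classic, so is $\widehat{\mathbf B}$, and Step 2 changes no entry. Applying (A3) for $\mathrm{GameSum}^1$ to both profiles shows that they have the same outcome. By Theorem 7, $U$ is the set of $1$-voters in $\mathrm{MinSum}^1(\mathbf B)$. It is $1$-supported in $\widehat{\mathbf B}$ by Theorem 13, so Step 3 returns it.

*(A2).* Let $a$ switch to a direct vote for $d$, and mark the resulting objects with primes. The profile $\widehat{\mathbf B}'$ arises from $\widehat{\mathbf B}$ by changing the ballot of $a$ and moving other entries weakly towards $d$. The map $f\mapsto f^\wedge$ preserves order, so Lemma 9 applies to the profiles of Step 2.

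If $d=1$, then $U\subseteq U'$. The old set $S$ is $1$-supported in $\widehat{\mathbf B}'$, so $S\subseteq S'$. If $d=0$, then $U'\subseteq U$. The new set $S'$ excludes $a$ and is $1$-supported in $\widehat{\mathbf B}$, so $S'\subseteq S$.

*(A3).* After Step 1, the two profiles in the axiom differ only by a direct voter on whom no entry depends. Her presence affects no other agent in Step 2, by Lemma 9, or in Step 3. ∎
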